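# The Gröchenig–Malinnikova uncertainty principle via the Fredholm alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Malinnikova proved that no Riesz basis of $L^2(\mathbb R^d)$ is uniformly localized in phase space to an order $s>d$. We give a short, self-contained proof for all $d$ and all $s>d$. Such a basis would turn the creation operator $x-\frac{d}{dx}$, or its matrix analogue when $d>1$, into a compact perturbation of an invertible operator that is injective but not surjective. The same proof allows the moments to grow polynomially.

## 1. Introduction

A sequence $(f_n)_{n\ge1}$ is a *Riesz basis* of $L^2(\mathbb R^d)$ if $Tc=\sum_n c_nf_n$ defines a bounded invertible operator $T:\ell^2\to L^2(\mathbb R^d)$. In particular there are $\alpha,\beta>0$ with

$$
\alpha\|c\|\le\Big\|\sum_n c_nf_n\Big\|\le\beta\|c\|\qquad(c\in\ell^2).\tag{1}
$$

Norms of functions and sequences are $L^2$ and $\ell^2$ norms unless marked otherwise. We write $\hat f(\xi)=\mathcal Ff(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx$. Other normalizations only rescale $\xi$ and do not affect the statements.

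**Theorem 1** (Gröchenig–Malinnikova [6]). *If $(f_n)$ is a Riesz basis of $L^2(\mathbb R^d)$ and $s>d$, then*

$$
\sup_n\Big(\inf_{a\in\mathbb R^d}\int|x-a|^{2s}|f_n(x)|^2dx+\inf_{b\in\mathbb R^d}\int|\xi-b|^{2s}|\hat f_n(\xi)|^2d\xi\Big)=\infty .
$$

### Previous work

Bourgain [3] constructed an orthonormal basis for which the supremum is finite when $s=d=1$. He also reported an argument of Steger for orthonormal bases of $L^2(\mathbb R)$ and $s>1$. Steger's idea is that $x$ and $d/dx$ would be almost diagonal in a well-localized basis, which conflicts with their commutation relation. Battle's proof of the Balian–Low theorem [2] uses the same relation.

The only proof of Theorem 1 in full generality that I know is the original one [6]. It has four parts.

1. The localization centres have Beurling density one. This uses prolate spheroidal functions and the Ramanathan–Steger method.
2. The commutation relation is summed over a large region, and the boundary terms are estimated. This requires the dual basis to be localized too.
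3. The basis is replaced by a better localized one, using the short-time Fourier transform, modulation spaces and amalgam spaces.
4. The dual of the new basis is shown to be localized, by Jaffard's theorem on inverses of matrices with off-diagonal decay.

Two later lines of work prove related statements. For systems generated by a single window, Balian–Low theorems follow from a density theorem combined with a deformation theorem [1, 5, 7]. For orthonormal Wannier bases, localization is obstructed by a Chern marker [9] or by the $K$-theory of a Roe algebra [10, 12]. The threshold of Rossi and Panati [12], half the dimension of the underlying space, corresponds to the one in Theorem 1.

### What is new

We give a proof of Theorem 1 that needs none of the four parts above. It keeps Steger's idea of almost diagonal operators, but draws the contradiction from the Fredholm alternative. The dual basis never appears, and the only fact needed about the centres is a crude upper bound on their number in a ball.

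Apart from basic Fourier analysis and Hilbert–Schmidt norms, we use only the following textbook result.

> **Fredholm alternative.** Let $S$ be a bounded invertible operator between Hilbert spaces, and let $K$ be a compact operator between the same spaces. If $S+K$ is injective, then it is surjective.

The proof also gives a stronger statement, which I have not seen in the literature. For $\lambda=(a,b)\in\mathbb R^d\times\mathbb R^d$ put

$$
\mu_s(f,\lambda)=\big\||x-a|^sf\big\|+\big\||\xi-b|^s\hat f\big\|.
$$

**Theorem 2.** *Let $s>d$ and $0\le\theta<s-d$. For every Riesz basis $(f_n)$ of $L^2(\mathbb R^d)$ and all points $\lambda_n\in\mathbb R^{2d}$,*

$$
\sup_n\frac{\mu_s(f_n,\lambda_n)}{(1+|\lambda_n|)^{\theta}}=\infty .
$$

The ingredients have classical sources. The operator in Section 2 is the Bott–Dirac operator [8, 13], and we verify the properties we need directly. Step 1 is the usual Hilbert–Schmidt counting argument; see [4, 11]. The splitting in Step 2 is modelled on proofs of Landau–Kolmogorov interpolation inequalities. The principle that an index can obstruct localization is familiar from Wannier bases [10].

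## 2. An operator that is injective but not surjective

Denote the position and momentum operators by

$$
Z_j=x_j,\qquad Z_{d+j}=-i\partial_j\qquad(1\le j\le d).
$$

Let $\Sigma$ be the space of $f\in L^2(\mathbb R^d)$ with $Z_jf\in L^2$ for all $j$, normed by $\|f\|+\sum_j\|Z_jf\|$. Cutting off and mollifying shows that Schwartz functions are dense in $\Sigma$.

**Lemma.** *There are an integer $m\ge1$, $m\times m$ matrices $\gamma_1,\dots,\gamma_{2d}$, and a nonzero $g\in L^2(\mathbb R^d;\mathbb C^m)$ with the following properties.*

* *(i) The matrix $\sigma(\omega)=\sum_j\omega_j\gamma_j$ is unitary for every unit vector $\omega\in\mathbb R^{2d}$.*
* *(ii) The operator $D=\sum_j\gamma_jZ_j$ satisfies $\|Du\|\ge\|u\|$ and $\langle Du,g\rangle=0$ for all $u\in\Sigma^m$.*

For $d=1$ one takes $m=1$, $\sigma(\omega)=\omega_1-i\omega_2$, $D=x-\frac d{dx}$ and $g=e^{-x^2/2}$.

*Proof.* Let $E=\bigwedge\mathbb C^d$ be the exterior algebra with its standard inner product, and let $\varepsilon_j$ be exterior multiplication by the $j$th basis vector. Then

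$$
\varepsilon_j\varepsilon_k+\varepsilon_k\varepsilon_j=0,\qquad \varepsilon_j\varepsilon_k^*+\varepsilon_k^*\varepsilon_j=\delta_{jk},
$$

and $\sum_j\varepsilon_j\varepsilon_j^*$ multiplies forms of degree $p$ by $p$. Put $\gamma_j=\varepsilon_j+\varepsilon_j^*$ and $\gamma_{d+j}=i(\varepsilon_j-\varepsilon_j^*)$. These $2d$ operators are self-adjoint, anticommute with each other, and have square $1$. Hence $\sigma(\omega)^2=|\omega|^2$. They also interchange odd and even forms. So for $|\omega|=1$ the operator $\sigma(\omega)$ maps $E_{\rm odd}$ unitarily onto $E_{\rm even}$.

With $A_j=x_j+\partial_j$ and $A_j^*=x_j-\partial_j$ we have $D=\sum_{j=1}^d(A_j\varepsilon_j+A_j^*\varepsilon_j^*)$. This operator is symmetric on $E$-valued Schwartz functions. The $A_j$ commute with each other, and $A_jA_k^*=A_k^*A_j+2\delta_{jk}$. Therefore

$$
D^2=\sum_{j,k}\big(A_jA_k^*\,\varepsilon_j\varepsilon_k^*+A_k^*A_j\,\varepsilon_k^*\varepsilon_j\big)=\sum_jA_j^*A_j+2\sum_j\varepsilon_j\varepsilon_j^* .
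$$

Odd forms have degree at least $1$, so $\|Du\|^2=\langle D^2u,u\rangle\ge2\|u\|^2$ for $E_{\rm odd}$-valued Schwartz functions $u$.

The $0$-form $g=e^{-|x|^2/2}$ is annihilated by every $A_j$ and every $\varepsilon_j^*$. Thus $\langle Du,g\rangle=\langle u,Dg\rangle=0$.

Finally, regard the $\gamma_j$ as maps $E_{\rm odd}\to E_{\rm even}$, and identify both spaces with $\mathbb C^m$, $m=2^{d-1}$, by orthonormal bases. This gives (i), and (ii) extends from Schwartz functions to $\Sigma^m$ by density. ∎

## 3. Proof of Theorem 1

Suppose the supremum is finite. Then there are points $\lambda_n=(a_n,b_n)=(\lambda_{n,1},\dots,\lambda_{n,2d})$ and a constant $M$ such that

$$
\mu_s(f_n,\lambda_n)\le M\qquad\text{for all }n.\tag{2}
$$

Since $\|f_n\|\le\beta$, moving each $\lambda_n$ by at most $1$ only changes $M$. We may therefore assume that $|\lambda_n|\ge1$ for all $n$. Since $s>1$, each $f_n$ lies in $\Sigma$. Below, $C$ denotes constants independent of $n$, $R$, $r$ and $c$.

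### Step 1. Counting the centres

We claim that

$$
\#\{n:|\lambda_n|\le R\}\le CR^{2d}\qquad(R\ge1).\tag{3}
$$

Let $P$ be multiplication by the indicator function of the ball $B=B(0,2R)\subset\mathbb R^d$, and let $Q=\mathcal F^{-1}P\mathcal F$. The operator $P\mathcal F^{-1}P$ has kernel $(2\pi)^{-d/2}e^{ix\cdot\xi}$ on $B\times B$. Hence

$$
\sum_n\|PQf_n\|^2=\|PQT\|_{HS}^2\le\beta^2(2\pi)^{-d}|B|^2=CR^{2d}.
$$

If $|\lambda_n|\le R$, then $a_n$ and $b_n$ have distance at least $R$ from the complement of $B$. By (2),

$$
\|f_n-PQf_n\|\le\|f_n-Pf_n\|+\|f_n-Qf_n\|\le MR^{-s}.\tag{4}
$$

Since $\|f_n\|\ge\alpha$, each such $n$ satisfies $\|PQf_n\|\ge\alpha/2$ once $R$ is large. This proves (3) for large $R$, and hence for all $R\ge1$.

### Step 2. Position and momentum are almost diagonal

We claim that for $1\le j\le 2d$ the formula

$$
K_jc=\sum_n\frac{c_n}{|\lambda_n|}\,(Z_j-\lambda_{n,j})f_n
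$$

defines a compact operator $K_j:\ell^2\to L^2(\mathbb R^d)$. It suffices to prove

$$
\Big\|\sum_{|\lambda_n|\le R}c_n(Z_j-\lambda_{n,j})f_n\Big\|\le CR^{d/s}\|c\|\qquad(R\ge1).\tag{5}
$$

Indeed, the part of $K_j$ with $2^k\le|\lambda_n|<2^{k+1}$ has finite rank by (3), and norm at most $C2^{-k(1-d/s)}$ by (5). **Since $s>d$**, these norms are summable over $k\ge0$, so $K_j$ is compact.

To prove (5) we may assume $j\le d$. The case $j>d$ follows by applying the same argument to the Riesz basis $(\hat f_n)$.

Fix $\psi\in C_c^\infty(\mathbb R)$ with $\psi(t)=t$ for $|t|\le1$. Since $s\ge1$, we have $|t-\psi(t)|\le C|t|^s$ on $\mathbb R$. Write $t_n=x_j-\lambda_{n,j}$, and for $r>0$ split

$$
t_n=r\,\psi(t_n/r)+\rho_n,\qquad |\rho_n|\le Cr^{1-s}|x-a_n|^s .
$$

In the rest of this step all sums run over $|\lambda_n|\le R$.

For the first term, Fourier inversion separates $x$ from $n$:

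$$
\sum_nc_n\psi(t_n/r)f_n=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\hat\psi(\tau)\,e^{i\tau x_j/r}\Big(\sum_nc_ne^{-i\tau\lambda_{n,j}/r}f_n\Big)\,d\tau .
$$

By (1) and Minkowski's inequality, this function has norm at most $\beta\|\hat\psi\|_{L^1}\|c\|$.

For the second term, the triangle inequality, (2), the Cauchy–Schwarz inequality and (3) give

$$
\Big\|\sum_nc_n\rho_nf_n\Big\|\le Cr^{1-s}M\sum_n|c_n|\le Cr^{1-s}R^{d}\|c\|.\tag{6}
$$

So the left side of (5) is at most $C(r+r^{1-s}R^d)\|c\|$. Taking $r=R^{d/s}$ proves (5).

### Step 3. The contradiction

Take $\gamma_j$, $\sigma$, $D$ and $g$ from the Lemma, and let $T$ and $K_j$ act componentwise on $\ell^2(\mathbb N;\mathbb C^m)$. By (i), the formula $(Uv)_n=\sigma(\lambda_n/|\lambda_n|)\,v_n$ defines a unitary operator $U$ on this space. Put

$$
F=TU+\sum_{j=1}^{2d}\gamma_jK_j:\ \ell^2(\mathbb N;\mathbb C^m)\to L^2(\mathbb R^d;\mathbb C^m).
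$$

Here $TU$ is invertible because $(f_n)$ is a Riesz basis, and the sum is compact by Step 2.

For finitely supported $v$, let $u=\sum_n|\lambda_n|^{-1}f_nv_n\in\Sigma^m$. Writing $Z_j=\lambda_{n,j}+(Z_j-\lambda_{n,j})$ in the $n$th term gives

$$
Du=\sum_nf_n\,\sigma\Big(\frac{\lambda_n}{|\lambda_n|}\Big)v_n+\sum_j\gamma_j\sum_n\frac{(Z_j-\lambda_{n,j})f_n}{|\lambda_n|}\,v_n=Fv .
$$

By (ii) and (1),

$$
\|Fv\|\ge\alpha\Big(\sum_n\frac{|v_n|^2}{|\lambda_n|^2}\Big)^{1/2},\qquad\langle Fv,g\rangle=0 .
$$

Since $F$ is bounded and $|\lambda_n|\ge1$, both relations extend by continuity to all $v\in\ell^2(\mathbb N;\mathbb C^m)$. The first shows that $F$ is injective, and the second that it is not surjective. This contradicts the Fredholm alternative. ∎

## 4. Proof of Theorem 2

Suppose that $\mu_s(f_n,\lambda_n)\le M(1+|\lambda_n|)^\theta$ for all $n$. As before, we may assume $|\lambda_n|\ge1$, and each $f_n$ lies in $\Sigma$. Beyond these two facts, Section 3 used (2) only in (4) and (6), both times for $|\lambda_n|\le R$. In those places $M$ is now replaced by $M(2R)^\theta$.

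The right side of (4) becomes $CR^{\theta-s}$. This still tends to $0$, so (3) holds.

The right side of (6) becomes $Cr^{1-s}R^{d+\theta}\|c\|$. Taking $r=R^{(d+\theta)/s}$ gives (5) with the exponent $(d+\theta)/s$ in place of $d/s$. This exponent is less than $1$, so the operators $K_j$ are again compact. Step 3 is unchanged. ∎
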